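\documentclass[12pt,a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{prob}[prop]{Problem}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The type of invariant quadratic forms on irreducible modules of classical groups}
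\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simple algebraic group of classical type in characteristic two, and let $V$ be a nontrivial irreducible $G$-module. A nonzero invariant quadratic form on $V$, if there is one, can be defined over $\F_2$, where it has plus or minus type. Korhonen decided when the form exists for the fundamental modules, and for the modules $L(\omega_r+\omega_s)$ in type $A$. We determine its type in all of these cases. We also determine the type for every irreducible module of $\Sp_{2n}$ outside the principal block, which covers a proportion of the restricted weights tending to $1$ with $n$.

The proof uses a congruence valid for all highest weights: modulo $2$, an irreducible character of $\Sp_{2n}$ is obtained from the corresponding irreducible character of $\GL_n$ by the substitution $x_i\mapsto x_i+x_i^{-1}$. Finally, on each non-orthogonal module in Korhonen's classification we exhibit a unipotent element whose fixed point space has odd dimension.
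\end{abstract}

\tableofcontents

\section{Introduction}

\noindent Let $G$ be a simple algebraic group over an algebraically closed field $K$ of characteristic two, and let $V=L(\lambda)$ be a nontrivial self-dual irreducible $G$-module.

In the study of maximal subgroups of classical groups, one needs to know which classical groups contain the image of $G$ in $\GL(V)$. The image always lies in $\Sp(V)$, and it may or may not lie in $\SO(V)$. For the finite groups $G(q)$ there is a second question, since there are two orthogonal groups to choose from. Both questions are contained in the following problem.

\begin{prob}\label{mainproblem}
Decide whether $L(\lambda)$ has a nonzero invariant quadratic form. If it does, determine the isometry class of this form over $\F_2$.
\end{prob}

The published results that concern us are mostly about existence.

\begin{itemize}
\item The form exists if $V$ is a tensor product of two nontrivial self-dual irreducible modules \cite{SinWillems}.
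\item Apart from the natural module of $\Sp_{2n}$, the form exists if the Weyl module $V(\lambda)$ has no trivial composition factor \cite{GaribaldiNakano}. In particular it exists outside the principal block.
\item Korhonen \cite{Korhonen} decided existence for the fundamental modules of the classical groups, and for $L(\omega_r+\omega_s)$ in type $A$. For the related two-part modules of the symmetric groups this was done by Gow and Quill \cite{GowQuill}.
\end{itemize}

The isometry class has been computed for modules of small dimension, such as adjoint modules \cite[Chapter 5]{BHR}. For general methods see \cite{SinWillems} and \cite{NebeParker}.

The essential cases in Korhonen's theorems are the modules
\[
L_{n,d}=\begin{cases} L(\omega_{2d}) & \text{for } G=\Sp_{2n},\ 2\le 2d\le n,\\ L(\omega_d+\omega_{n-d}) & \text{for } G=\SL_n,\ 2\le 2d<n.\end{cases}
\]
Our first result completes the solution of Problem \ref{mainproblem} for these modules. The assertions in it about existence are Korhonen's, and we use them in the proof.

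\begin{mainthm}\label{thmA}
If $d$ is not a power of two, then $L_{n,d}$ has plus type. If $d=2^i$ with $i\ge0$, and $N=\lfloor (n+1)/d\rfloor$, then $L_{n,d}$
\begin{enumerate}[\normalfont (i)]
\item has plus type if $N\equiv 0,1,2 \pmod 8$;
\item has minus type if $N\equiv 4,5,6 \pmod 8$;
\item is not orthogonal if $N\equiv 3,7\pmod 8$.
\end{enumerate}
\end{mainthm}

The remaining fundamental modules and the unitary groups are treated in Sections \ref{sec:fund} and \ref{sec:final}. Our second result allows any number of fundamental weights to occur in $\lambda$. Write a dominant weight of $\Sp_{2n}$ as a partition $\lambda=(\lambda_1,\dots,\lambda_n)$, put $\rho=(n,n-1,\dots,1)$, and define
\[
c(\lambda)=\#\{i:\lambda_i+\rho_i\text{ is odd}\}-\#\{i:\rho_i\text{ is odd}\}.
\]
Then $\lambda$ is linked to $0$ if and only if $c(\lambda)=0$. This holds for $\binom{n}{\lfloor n/2\rfloor}$ of the $2^n$ restricted weights.

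\begin{mainthm}\label{thmB}
Let $G=\Sp_{2n}$. If $c(\lambda)\ne0$ and $\lambda\neq\omega_1$, then $L(\lambda)$ has plus type.
\end{mainthm}

No closed formula is known for the characters of the modules in Theorem \ref{thmB}. In its place we prove the following congruence. Here $\ell_\lambda\in\Z[x_1,\dots,x_n]$ is the character of the irreducible $\GL_n(K)$-module with highest weight $\lambda$.

\begin{mainthm}\label{thmC}
Let $G=\Sp_{2n}$. For every dominant weight $\lambda$,
\[
\ch L(\lambda)\equiv \ell_\lambda(x_1+x_1^{-1},\dots,x_n+x_n^{-1})\pmod 2.
\]
\end{mainthm}

If $V$ is orthogonal, then the fixed point space $V^u$ of every unipotent $u\in G$ has even dimension. Korhonen asked whether the converse holds, and listed some examples where it does \cite[\S7.5]{Korhonen}. We show that it holds throughout his classification.

\begin{mainthm}\label{thmD}
Suppose that $V=L_{n,d}$ is not orthogonal, so that $d=2^i$ and $N\equiv3\pmod 4$. Let $u\in G$ be induced by a permutation of $\{1,\dots,n\}$ that is a product of $(N-1)/2$ disjoint cycles of length $2d$. Then $\dim V^u$ is odd.
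\end{mainthm}

We do not solve Problem \ref{mainproblem} in full. In particular, we leave open Korhonen's question of whether there are further non-orthogonal modules; see Section \ref{sec:open}.

The proofs run as follows. For Theorem \ref{thmC} we consider the forms $b(tv,v)$, where $b$ is the invariant bilinear form and $t$ is an involution. Such forms are familiar from the study of projective modules for finite groups \cite{GowWillems93}, \cite{Murray}. The point here is that the involutions of $\Sp_{2n}$ form a cone with vertex $1$, and that on an irreducible module $b(tv,v)$ is homogeneous along this cone. Theorem \ref{thmC} implies that the character of $L(\lambda)$ vanishes to high order at $1$. We express the Arf invariant as a derivative of this character, which proves Theorem \ref{thmB} for the blocks close to the principal one. For the other blocks, and for Theorem \ref{thmA}, we compute determinants in characteristic zero. Theorem \ref{thmA} also uses the branching rule of Baranov and Suprunenko \cite{BaranovSuprunenko}.

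\section*{Notation and terminology}

\noindent All algebraic groups are split over $\F_2$, and modules are rational and finite-dimensional. We write $L(\lambda)$ and $V(\lambda)$ for the irreducible module and the Weyl module, and use the same symbols for their $\F_2$-forms. Composition multiplicities are denoted by $[M:L]$. We count $1$ as a power of two.

The natural module $W$ of $\Sp_{2n}$ ($n\ge2$) has form $(-,-)$ and symplectic basis $e_{\pm1},\dots,e_{\pm n}$. The weight of $e_i$ is $\varepsilon_i$, and $x_i=e^{\varepsilon_i}$. For a dominant weight $\lambda=\sum a_r\omega_r$ of $\Sp_{2n}$ we put $|\lambda|=\sum\lambda_i=\sum ra_r$. Note that $c(\lambda)\equiv|\lambda|\pmod 2$.

The \emph{polarization} of a quadratic form $Q$ is $b(v,w)=Q(v+w)-Q(v)-Q(w)$. A module is \emph{orthogonal} if it has an invariant quadratic form with non-degenerate polarization. For such a form over $\F_2$, and a symplectic basis $v_i,w_i$, the \emph{Arf invariant} is $\Arf Q=\sum Q(v_i)Q(w_i)$. Together with the dimension it determines $Q$ up to isometry. We say that $Q$ has \emph{plus type} if $\Arf Q=0$, and \emph{minus type} otherwise.

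\section{Invariant forms on irreducible $G$-modules}\label{sec:forms}

\noindent An invariant quadratic form with zero polarization is the square of an invariant linear form. Hence it is zero on any module without trivial composition factors. Applying this to $v\mapsto b(v,v)$, we see that every invariant symmetric form $b$ on such a module is alternating. In particular a nontrivial self-dual irreducible module is symplectic and has even dimension (Fong's lemma).

It also follows that the invariant quadratic forms on a nontrivial $L(\lambda)$ make up a space of dimension at most one. So an orthogonal $L(\lambda)$ has a unique nonzero invariant quadratic form over $\F_2$, and we denote its Arf invariant by $\Arf L(\lambda)$. For $\mu\neq0$ the space $L(\lambda)_\mu\oplus L(\lambda)_{-\mu}$ is hyperbolic. Thus \emph{$L(\lambda)$ has the same type as its zero weight space}.

We shall use the following standard results.

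\begin{prop}\label{standard}
\begin{enumerate}[\normalfont (i)]
\item {\normalfont \cite[9.5, 10.1]{GaribaldiNakano}} Let $L(\lambda)$ be self-dual, nontrivial, and not the natural module of a symplectic group. Then $V(\lambda)$ has an invariant quadratic form $Q$ whose polarization has radical $\rad V(\lambda)$. Either $Q$ vanishes on $\rad V(\lambda)$ and $L(\lambda)$ is orthogonal, or $Q$ descends to a quotient of $V(\lambda)$ that is an extension of $L(\lambda)$ by a trivial submodule $K$.
\item {\normalfont \cite[II.2.12, II.2.14]{Jantzen}} If $\mu\not>\lambda$, then
\[
\Ext^1_G(L(\lambda),L(\mu))\cong\Ext^1_G(L(\mu),L(\lambda))\cong\Hom_G(\rad V(\lambda),L(\mu)).
\]
\item {\normalfont \cite[II.2.11]{Jantzen}} Let $H$ be a standard Levi subgroup. The sum of the weight spaces $L(\lambda)_\mu$ with $\lambda-\mu$ in the root lattice of $H$ is the irreducible $H$-module with highest weight $\lambda$.
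\end{enumerate}
\end{prop}

The next two lemmas are versions of known arguments; compare \cite[Lemma 1.3]{GowWillems95}, \cite{SinWillems} and \cite{NebeParker}. We give the proofs for completeness.

\begin{lemma}\label{witt}
Let $(M,Q)$ be an orthogonal module over $\F_2$ without trivial composition factors. Let $\mathcal S$ be the set of self-dual irreducible modules with odd multiplicity in $M$. Then every $L\in\mathcal S$ is orthogonal, and $\Arf Q=\sum_{L\in\mathcal S}\Arf L$.
\end{lemma}

\begin{proof}
Let $S$ be an irreducible submodule of $M$. If $S$ is non-degenerate, then $M=S\perp S^\perp$. Otherwise the polarization vanishes on $S$, and hence so does $Q$. In this case $Q$ induces a form on $S^\perp/S$ with the same Arf invariant, and $M/S^\perp\cong S^*$. In both cases the claim follows by induction on $\dim M$.
\end{proof}

\begin{lemma}\label{lift}
Let $G=\Sp_{2n}$, let $|\lambda|$ be even, and suppose that $V(\lambda)$ has no trivial composition factor. Let $\delta$ be the determinant of a nonzero invariant symmetric form $b$ on $V(\lambda)_{\Q}$. Then $\delta$ is $\pm1$ times a square in $\Q_2$ if and only if
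\[
\sum_{[V(\lambda):L(\mu)]\text{ odd}}\Arf L(\mu)=0 .
\]
\end{lemma}

\begin{proof}
Among the $\Z_2$-lattices in $V(\lambda)_{\Q_2}$ that are stable under the Kostant form and on which $b$ is integral, choose a maximal one $\Lambda$. Let $\Lambda^\#$ be its dual. If $\Lambda^\#/\Lambda$ had exponent $2^k\ge4$, then $\Lambda+2^{k-1}\Lambda^\#$ would contradict maximality. So $2\Lambda^\#\subseteq\Lambda$. As a lattice, $\Lambda=\Lambda_0\perp\Lambda_1$, where $b$ is unimodular on $\Lambda_0$ and $b/2$ is unimodular on $\Lambda_1$.

The $G$-modules $\Lambda/2\Lambda$ and $\Lambda^\#/2\Lambda^\#$ have no trivial composition factors. Hence $b$ is even on $\Lambda$, and $2b$ is even on $\Lambda^\#$. For the same reason, the reductions of the quadratic forms $b(v,v)/2$ on $\Lambda$ and $b(v,v)$ on $\Lambda^\#$ vanish on the radicals of their polarizations. They therefore make $\Lambda/2\Lambda^\#$ and $\Lambda^\#/\Lambda$ into orthogonal modules. As quadratic spaces these are the reductions of the even unimodular lattices $(\Lambda_0,b)$ and $(\Lambda_1,b/2)$. Together they have the same composition factors as $V(\lambda)$.

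An even unimodular $\Z_2$-lattice is an orthogonal sum of planes with Gram matrices $\left(\begin{smallmatrix}2\alpha&1\\1&2\beta\end{smallmatrix}\right)$. Such a plane has determinant $4\alpha\beta-1$, and its reduction has Arf invariant $\alpha\beta$. A unit of $\Z_2$ is a square exactly when it is $1$ modulo $8$, so the result follows from Lemma \ref{witt}.
\end{proof}

\section{Characters modulo two for type $C_n$}\label{sec:char}

\noindent Throughout this section $G=\Sp_{2n}$. We prove Theorem \ref{thmC}, and deduce that irreducible characters vanish to high order at the identity.

\subsection{Involutions}

\noindent Let $\mathcal X$ be the set of endomorphisms $X$ of $W$ such that $X^2=0$ and $(Xv,w)=(v,Xw)$ for all $v,w$. For $X\in\mathcal X$ and $s\in K$, the element $t=1+sX$ lies in $G$ and satisfies $t^2=1$.

Let $M$ be a $G$-module with a non-degenerate invariant symmetric form $b$. For $t$ as above we have $b(tv,w)=b(tw,v)$, so
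\begin{equation}\label{additive}
v\mapsto b(tv,v)\quad\text{is additive.}
\end{equation}
We call $(M,b)$ \emph{homogeneous of degree $D$} if
\begin{equation}\label{homog}
b((1+sX)v,v)=s^D\,b((1+X)v,v)
\end{equation}
for all $X\in\mathcal X$, $s\in K^\times$ and $v\in M$.

\begin{lemma}\label{degree}
The module $L(\lambda)$ is homogeneous of degree $|\lambda|$, and of no other degree.
\end{lemma}

\begin{proof}
Write $\lambda=\sum a_r\omega_r$, let $v^+$ be a highest weight vector, and put $\Delta_r(g)=\det\big((ge_i,e_j)\big)_{1\le i,j\le r}$. The functions $b(gv^+,v^+)$ and $\prod_r\Delta_r(g)^{a_r}$ are nonzero, and they transform by the same characters under left and right multiplication by the Borel subgroup $B$. Since $Bw_0B$ is dense in $G$, they are proportional.

We have $(e_i,e_j)=0$ for $i,j>0$, so $\Delta_r(1+sX)=s^r\Delta_r(1+X)$. This gives \eqref{homog} for $v=v^+$ and $D=|\lambda|$. As $\mathcal X$ is stable under conjugation, \eqref{homog} holds for all multiples of the vectors $gv^+$. By \eqref{additive} it holds on all of $L(\lambda)$.

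Finally, let $Xe_i=e_{-i}$ and $Xe_{-i}=0$ for $i>0$. Then $X\in\mathcal X$ and $\Delta_r(1+X)=1$ for all $r$. So $b((1+X)v^+,v^+)\ne0$, and the degree is unique.
\end{proof}

\begin{lemma}\label{oddmult}
If $L(\mu)$ has odd multiplicity in $L(\lambda^1)\otimes\dots\otimes L(\lambda^m)$, then $|\mu|=|\lambda^1|+\dots+|\lambda^m|$.
\end{lemma}

\begin{proof}
Put $D=\sum|\lambda^j|$. By Lemma \ref{degree}, the product form satisfies \eqref{homog} on pure tensors, and so everywhere by \eqref{additive}. It is therefore enough to show that if $M$ is homogeneous of degree $D$ and $[M:L(\mu)]$ is odd, then $|\mu|=D$.

We use induction on $\dim M$. Let $S$ be an irreducible submodule of $M$. If $S$ is non-degenerate, then $M=S\perp S^\perp$ and both summands are homogeneous of degree $D$. We apply Lemma \ref{degree} to $S$ and induction to $S^\perp$. Otherwise $S\subseteq S^\perp$, and $S^\perp/S$ is homogeneous of degree $D$. Since $M/S^\perp\cong S^*\cong S$, its multiplicities agree with those of $M$ modulo $2$.
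\end{proof}

\subsection{Computation of the characters}

\noindent Put $y_i=x_i+x_i^{-1}$. Let $\sigma_r$ be the $r$th elementary symmetric polynomial in $y_1,\dots,y_n$, and let $\chi_\lambda\in\F_2[x_1^{\pm1},\dots,x_n^{\pm1}]$ be the reduction of $\ch L(\lambda)$.

\begin{proof}[Proof of Theorem \ref{thmC}]
The dominant weights of $L(\omega_r)$ are among the $\omega_j$ with $0\le j\le r$, where $\omega_0=0$. Let $j<r$. By Proposition \ref{standard}(iii), the multiplicity of $\omega_j$ is the dimension of the zero weight space of the $\Sp_{2(n-j)}$-module $L(\omega_{r-j})$. This space carries a non-degenerate alternating form, so its dimension is even. Hence $\chi_{\omega_r}$ is the orbit sum of $\omega_r$, which is $\sigma_r$.

Now let $\lambda=\sum a_r\omega_r$. Applying Lemma \ref{oddmult} to $\bigotimes_r L(\omega_r)^{\otimes a_r}$, we get
\[
\prod_r\sigma_r^{a_r}=\chi_\lambda+\sum_{\mu<\lambda,\ |\mu|=|\lambda|}m_\mu\chi_\mu\qquad(m_\mu\in\F_2).
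\]
By induction on $\lambda$, it follows that $\chi_\lambda=f(y_1,\dots,y_n)$ for a symmetric polynomial $f$ that is homogeneous of degree $|\lambda|$.

The part of $f(y_1,\dots,y_n)$ of total degree $|\lambda|$ in the $x_i$ is $f(x_1,\dots,x_n)$. The corresponding part of $\ch L(\lambda)$ is $\ell_\lambda$, by Proposition \ref{standard}(iii) for the Levi subgroup $\GL_n$. Thus $f\equiv\ell_\lambda\pmod2$.
\end{proof}

Let $\mathfrak m\subset K[G]$ be the ideal of functions vanishing at $1$.

\begin{cor}\label{vanishing}
The function $g\mapsto\tr(g\mid L(\lambda))$ lies in $\mathfrak m^{2|\lambda|}$.
\end{cor}

\begin{proof}
We identify class functions with their restrictions to the maximal torus. The elements $1+x_i$ and $1+x_i^{-1}$ have sum $y_i$ and product $y_i$. So for an indeterminate $\tau$,
\[
\det\big(1+\tau(g+1)\big)=\prod_i\big(1+y_i(\tau+\tau^2)\big)=\sum_r\sigma_r\cdot(\tau+\tau^2)^r .
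\]
On the left, the coefficient of $\tau^{2r}$ lies in $\mathfrak m^{2r}$. On the right, it is $\sigma_r$ plus a linear combination of the $\sigma_j$ with $j>r$. Descending induction gives $\sigma_r\in\mathfrak m^{2r}$. By Theorem \ref{thmC}, $\chi_\lambda$ is a sum of products $\sigma_{r_1}\cdots\sigma_{r_m}$ with $\sum r_j=|\lambda|$, and the claim follows.
\end{proof}

\section{Non-principal blocks for type $C_n$}\label{sec:blocks}

\noindent We keep $G=\Sp_{2n}$, and prove Theorem \ref{thmB}.

\subsection{A criterion for plus type}

\noindent Let $\U$ be the distribution algebra of $G$ over $\F_2$, with counit $\epsilon$ and antipode $a\mapsto a^*$. Let $\U_j$ be the subspace of distributions vanishing on $\mathfrak m^{j+1}$. It is spanned by the products of elements $X_\alpha^{(k)}$ and $\binom{H}{k}$ in which the indices $k$ have sum at most $j$ \cite[I.7, II.1.12]{Jantzen}. Here $\alpha$ is a root and $H$ is the differential of a cocharacter. The space $\U_j$ is stable under $*$, and $\U_j\otimes K$ is stable under conjugation by $G$.

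\begin{prop}\label{criterion}
Suppose that $L(\lambda)$ is annihilated by an element $a\in\U_j$ with $\epsilon(a)=1$, where $2j<|\lambda|$. Then $L(\lambda)$ is orthogonal of plus type.
\end{prop}

We need two lemmas.

\begin{lemma}\label{transport}
Let $Q$ be an invariant quadratic form, with polarization $b$, on a $G$-module over $\F_2$. For each $a\in\U_j$ there is $y\in\U_{2j}$ such that
\[
Q(av)=\epsilon(a)Q(v)+b(yv,v)\quad\text{for all }v.
\]
\end{lemma}

\begin{proof}
Suppose that $y,y'$ satisfy this identity for $a,a'$ respectively. Then $y+y'+a'^*a$ satisfies it for $a+a'$, and $\epsilon(a)y'+a'^*ya'$ satisfies it for $aa'$. So we may assume that $a=a_j$ with $j>0$, where $a_k=X_\alpha^{(k)}$ for all $k$, or $a_k=\binom Hk$ for all $k$.

In both cases $\sum_k s^ka_k$ acts as an element of $G(\F_2[[s]])$. Comparing the coefficients of $s^{2j}$ in $Q(\sum_k s^ka_kv)=Q(v)$ gives
\[
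Q(a_jv)=\sum_{k<j}b(a_kv,a_{2j-k}v).
\]
Thus we can take $y=\sum_{k<j}a_{2j-k}^*a_k$.
\end{proof}

\begin{lemma}\label{arftrace}
Let $Q$ be a quadratic form over $\F_2$ with non-degenerate polarization $b$. Let $y,z$ be endomorphisms with $Q(v)=b(yv,v)$ and $Q(yv)=b(zv,v)$ for all $v$. Then $\Arf Q=\tr z$.
\end{lemma}

\begin{proof}
Let $v_i,w_i$ be a symplectic basis. Put $\beta(v,w)=b(yv,w)$, so that $\beta(v,w)+\beta(w,v)=b(v,w)$. Polarizing the second hypothesis, we get
\begin{align*}
\tr z&=\sum_i\big(b(zv_i,w_i)+b(zw_i,v_i)\big)=\sum_i b(yv_i,yw_i)\\
&=\sum_{i,k}\big(\beta(v_i,w_k)\beta(w_i,v_k)+\beta(v_i,v_k)\beta(w_i,w_k)\big).
\end{align*}
For $i\ne k$, the terms indexed by $(i,k)$ and $(k,i)$ are equal and cancel. For $i=k$, the first product is zero because its two factors have sum $1$. The second product is $Q(v_i)Q(w_i)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
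Necessarily $j\ge1$, so $\lambda\ne0,\omega_1$. Suppose that $L(\lambda)$ is not orthogonal. By Proposition \ref{standard}(i), some quotient $E$ of $V(\lambda)$ is an extension of $L(\lambda)$ by a trivial submodule $K\gamma$. Then $aE\subseteq K\gamma$.

Let $v^+\in E$ be a highest weight vector and let $g\in G$. Each root has coordinate sum at least $-2$. So all weights occurring in $g^{-1}agv^+$ have coordinate sum at least $|\lambda|-2j>0$. This vector also lies in $K\gamma$, and hence is zero. The vectors $gv^+$ span $E$, so $aE=0$. This contradicts $a\gamma=\gamma$.

Now let $Q$ be the invariant quadratic form on $L(\lambda)$ over $\F_2$. Lemma \ref{transport} applied to $a$ gives $y\in\U_{2j}$ with $Q(v)=b(yv,v)$. Applied to $y$, it then gives $z\in\U_{4j}$ with $Q(yv)=b(zv,v)$. By Lemma \ref{arftrace}, $\Arf Q$ is the value of the distribution $z$ on the function $\tr(g\mid L(\lambda))$. Since $4j<2|\lambda|$, this value is zero by Corollary \ref{vanishing}.
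\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

\noindent By the linkage principle, every composition factor $L(\nu)$ of $V(\mu)$ has $c(\nu)=c(\mu)$. So if $c(\mu)\ne0$, then $V(\mu)$ has no trivial composition factor, and $\dim V(\mu)$ is even. In particular the module $L(\lambda)$ in the theorem is orthogonal, by Proposition \ref{standard}(i). There are three cases.

\medskip\noindent\emph{Case 1: $c(\lambda)$ is odd.} Then $|\lambda|$ is odd, so $0$ is not a weight of $L(\lambda)$, and the type is plus.

\medskip\noindent\emph{Case 2: $c(\lambda)=\pm2$.} Every partition of $2$ or $4$ can be built by adding dominoes, and adding a domino does not change $c$. Hence $|\lambda|\ge6$.

Let $H_1,\dots,H_n$ be dual to $\varepsilon_1,\dots,\varepsilon_n$, and put $H=\sum H_i$. In characteristic zero, the Casimir element
\[
\sum_{\alpha>0\text{ short}}X_{-\alpha}X_\alpha+2\sum_{\alpha>0\text{ long}}X_{-\alpha}X_\alpha+\sum_i\left(\binom{H_i}2+\rho_iH_i\right)+\frac H2
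\]
acts on $V(\lambda)_\Q$ by the scalar $\frac12\sum_i\big((\lambda_i+\rho_i)^2-\rho_i^2\big)$. This scalar is congruent to $c(\lambda)/2$ modulo $2$, so it is odd.

The eigenvalues of $H$ on $V(\lambda)_\Z$ are even, so $H/2$ and $\binom H2$ act in the same way modulo $2$. Replacing the former by the latter, we obtain $\Omega\in\U_2$ which has $\epsilon(\Omega)=0$ and acts as the identity on $L(\lambda)$. Now apply Proposition \ref{criterion} with $a=1+\Omega$ and $j=2$.

\medskip\noindent\emph{Case 3: $c(\lambda)$ is even and $|c(\lambda)|\ge4$.} Let $\delta$ be the determinant of the primitive invariant form on $V(\lambda)_\Z$. For every prime $p$, the Jantzen sum formula \cite[II.8.18, II.8.19]{Jantzen} expresses the $p$-adic valuation of $\delta$ as an integral combination of numbers $\dim V(\mu)$. Here $\mu+\rho$ is conjugate under the Weyl group to $\lambda+\rho-k\alpha$, for a root $\alpha$ and an integer $k$.

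A root has at most two nonzero coordinates, so $|c(\mu)-c(\lambda)|\le2$. Thus $c(\mu)\ne0$, and $\dim V(\mu)$ is even. It follows that $|\delta|$ is a square. By Lemma \ref{lift}, $\Arf L(\lambda)$ is a sum of terms $\Arf L(\nu)$ with $\nu<\lambda$ and $c(\nu)=c(\lambda)$. These vanish by induction on $\lambda$. \qed

\section{Fundamental irreducibles for classical types}\label{sec:fund}

\noindent In this section we prove Theorems \ref{thmA} and \ref{thmD}. We write $G_n$ for $\Sp_{2n}$ or $\SL_n$, and $W$ for its natural module. The first cases of Theorem \ref{thmA} are as follows.

\begin{example}
The module $L_{n,1}$ has minus type if and only if $n\equiv3,4,5\pmod 8$. The module $L_{n,2}$ has minus type if and only if $n\equiv7,8,\dots,12\pmod{16}$.
\end{example}

\subsection{Representation theory}

\noindent Let $V_{n,d}$ be the Weyl module with head $L_{n,d}$, and put $V_{n,0}=L_{n,0}=K$. Let $M_{n,d}$ be $\wedge^{2d}W$ in type $C$, and $\wedge^dW\otimes\wedge^dW^*$ in type $A$. We collect the facts that we need from \cite[\S3, \S5]{Korhonen}. The composition factors in (R2) are due to Premet--Suprunenko and Adamovich, and (R3) is due to Baranov--Suprunenko \cite{BaranovSuprunenko}.

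\begin{enumerate}[(R1)]
\item We have $\ch M_{n,d}=\sum_{j=0}^d\ch V_{n,j}$. The natural $\Z$-form of $M_{n,d}$ has a unimodular invariant symmetric form $\langle-,-\rangle$. Its zero weight space has an orthonormal basis $m_I$, indexed by the $d$-subsets $I$ of $\{1,\dots,n\}$, and $\gamma=\sum_Im_I$ is invariant. The highest weight vector generates $V_{n,d}$, and the quadratic form on $V_{n,d}$ is the reduction of $\frac12\langle v,v\rangle$. In both types, the zero weight lattice of $V_{n,d}$ is the Specht lattice $S^{(n-d,d)}$ spanned by the polytabloids.
\item For $0\le j\le d$, the module $L_{n,j}$ is a composition factor of $V_{n,d}$ if and only if every power of two in the binary expansion of $d-j$ occurs in that of $n+1-2j$. It then has multiplicity one, and there are no other composition factors.
\item In type $C$ with $n\ge3$,
\[
\ch\big(L(\omega_r)\downarrow G_{n-1}\big)=\ch L(\omega_r)+2\sum_{2^k\mid n+1-r}\ch L(\omega_{r-2^k}),
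\]
where on the right $L(\omega_j)=0$ unless $0\le j\le n-1$.
\item Let $d$ be a power of two, and let $n+1=Nd+t$ with $N$ odd and $0\le t<d$. Then $L_{n,d}\downarrow G_{n-t}$ has no trivial composition factor. If $t=0$, then $\rad V_{n,d}=K\gamma$.
\item The module $L_{n,d}$ is not orthogonal if and only if $d$ is a power of two and $\lfloor(n+1)/d\rfloor\equiv3\pmod4$.
\end{enumerate}

\begin{lemma}\label{special}
Let $d$ be a power of two, let $n+1=Nd$, and let $0<j<d$. Then $V_{n,j}$ has no trivial composition factor, and $L_{n,j}$ is not a composition factor of $V_{n,d}$. If $N$ is even, then $V_{n,d}$ is irreducible.
\end{lemma}

\begin{proof}
We apply (R2). No power of two less than $d$ occurs in $n+1$, which gives the first claim. Let $2^k$ be the largest power of two dividing $j$. It occurs in $d-j$, while $2^{k+1}$ divides $n+1-2j$. This gives the second claim. Finally, $d$ occurs in $n+1$ only if $N$ is odd.
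\end{proof}

\subsection{Computation of the type}

\begin{lemma}\label{basecase}
Let $G=\Sp_{2n}$, let $d$ be a power of two, and let $n+1=Nd$ with $N\ge4$ even. Then $L_{n,d}$ has plus type if and only if $N\equiv0,2\pmod 8$.
\end{lemma}

\begin{proof}
Let $P_j$ be the rational vector space with the $j$-subsets of $\{1,\dots,n\}$ as an orthonormal basis. Let $\partial:P_d\to P_{d-1}$ send a set to the sum of its subsets of size $d-1$. By (R1), the zero weight space of $(V_{n,d})_\Q$ is $\ker\partial$.

The space $\bigoplus_jP_j$ is the $n$th tensor power of the natural $\mathfrak{sl}_2$-module. Decomposing it, we see that $\partial\partial^*$ has the following eigenvalues on $P_{d-1}$:
\[
(d-j)(n+1-d-j),\quad\text{with multiplicity }\binom nj-\binom n{j-1}\qquad(0\le j<d).
\]
The multiplicity is congruent to $\binom{n+1}j$ modulo $2$, so it is even for $0<j<d$. We have $P_d=\ker\partial\perp\partial^*P_{d-1}$. So modulo squares, the determinant of $\ker\partial$ equals $\det(\partial\partial^*)$, and hence equals $d(n+1-d)=d^2(N-1)$.

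The nonzero weight spaces make up a hyperbolic space. Thus $(V_{n,d})_\Q$ has determinant $\pm(N-1)$ modulo squares. By Lemma \ref{special} we have $V_{n,d}=L_{n,d}$. Lemma \ref{lift} now shows that the type is plus if and only if $N-1\equiv\pm1\pmod8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By (R5) we may assume that $L_{n,d}$ is orthogonal. By (R1) its zero weight space is the same quadratic space in types $A$ and $C$, so we may also assume that $G=\Sp_{2n}$. Note that $n\ge3$.

By (R3), the restriction of $L_{n,d}$ to $G_{n-1}$ has a trivial composition factor only if $d$ is a power of two and $2d\mid n+1$. In all other cases Lemma \ref{witt} applies to this restriction. If $n=2d$, it shows that $L_{n,d}$ has plus type. If $n>2d$, it shows that $L_{n-1,d}$ is orthogonal and has the same type as $L_{n,d}$.

Suppose that $d$ is not a power of two, or that $d$ is a power of two and $N=2$. Then we can lower $n$ to $2d$, and the type is plus. In the remaining cases $d$ is a power of two and $N\ge4$. We can then lower $n$ until $n+1=N'd$, where $N'=2\lfloor N/2\rfloor$. By Lemma \ref{basecase}, the type is plus for $N\equiv0,1,2$ and minus for $N\equiv4,5,6\pmod 8$.
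\end{proof}

This also gives the type of every other orthogonal module covered by Korhonen's theorems. Those without a zero weight have plus type. The rest are the modules $L(\omega_{2d})$ for $B_n$ with $2d<n$, and for $D_n$ with $2d\le n-2$. These are obtained from the $\Sp_{2n}$-module $L_{n,d}$ by the exceptional isogeny and by restriction, respectively \cite[\S4]{Korhonen}. Both maps are defined over $\F_2$, so the type is that of $L_{n,d}$.

\subsection{Fixed point spaces of unipotent elements}

\noindent Recall that the Dickson invariant of an isometry $u$ of a quadratic space is the rank of $u-1$ modulo $2$. So if $M$ is an orthogonal module for a connected group, then $\dim M^u$ is even for every element $u$ of that group.

\begin{lemma}\label{split}
Let $d$ be a power of two dividing $n+1$. Let $E$ be a $G_n$-module with an invariant quadratic form whose polarization has a trivial submodule $K$ as its radical. Suppose that the composition factors of $\bar E=E/K$ are $L_{n,d}$, with multiplicity one, and modules $L_{n,j}$ with $0<j<d$. Then
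\[
\dim\bar E^u\equiv\dim L_{n,d}^u\pmod 2\quad\text{for all }u\in G_n.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{special} and Proposition \ref{standard}(ii), for $0<j<d$ there are no nonsplit extensions between $L_{n,j}$ and either $L_{n,d}$ or $K$. So $\bar E=L_{n,d}\oplus E'$. The sum is orthogonal, because the summands have no composition factor in common and all factors are self-dual.

The preimage of $E'$ in $E$ splits as $K\oplus E'$. Restricting the quadratic form to the second summand shows that $E'$ is orthogonal. Hence $\dim(E')^u$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Write $n+1=Nd+t$ with $0\le t<d$. The element $u$ acts by $e_i\mapsto e_{u(i)}$, and in type $C$ also by $e_{-i}\mapsto e_{-u(i)}$. It has order $2d$, so it is unipotent. We may assume that it moves only the points $1,\dots,(N-1)d$.

Suppose first that $t=0$. Put $M=M_{n,d}$ and $\phi(v)=\langle\gamma,v\rangle$. We have
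\[
\binom nd=(N-1)\prod_{j=1}^{d-1}\frac{Nd-j}{j}\equiv2\pmod4,
\]
since each factor in the product is a $2$-adic unit. In particular $\phi(\gamma)=0$ in $K$.

By (R1), the form $\frac12\big(\langle v,v\rangle-\langle\gamma,v\rangle^2\big)$ is integral on the $\Z$-form of $M$. Its reduction is invariant, and has polarization $\langle v,w\rangle+\phi(v)\phi(w)$. This is non-degenerate because $\phi(\gamma)=0$. So $M$ is orthogonal, and $\dim M^u$ is even.

Let $E=\ker\phi$. By (R1), (R4) and Lemma \ref{special}, the module $M$ has exactly two trivial composition factors. Thus Lemma \ref{split} applies to $E$, with $\bar E=E/K\gamma$. We compute $\dim\bar E^u$.

The permutation $u$ has only $d-1$ fixed points, and its other cycles have length $2d$. So it fixes no $d$-subset, and all its orbits on the vectors $m_I$ have even length. As $u$ permutes the standard basis of $M$, it follows that $M^u\subseteq E$.

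Let $w$ be the sum of the vectors obtained by taking every second $m_I$ along each orbit. Then $(u-1)w=\gamma$ and $\phi(w)=\frac12\binom nd=1$. All solutions of $(u-1)v=\gamma$ lie in $w+M^u$, so none of them lies in $E$. Therefore $\bar E^u=M^u/K\gamma$, which has odd dimension. By Lemma \ref{split}, $\dim L_{n,d}^u$ is odd.

Now let $t>0$ and $n'=n-t$, so that $u\in G_{n'}$. Let $S$ be the diagonal torus acting on the last $t$ coordinates. In type $A$ we take $S$ in $\GL_n$, whose center acts trivially. Then $S$ centralizes $G_{n'}$. The nonzero weight spaces of $S$ on $L_{n,d}$ occur in dual pairs, so they contribute an even number to $\dim L_{n,d}^u$.

Let $\bar E$ be the zero weight space of $S$ on $L_{n,d}$. It is a subquotient of the corresponding space in $M_{n,d}$, which is a direct sum of $G_{n'}$-modules $M_{n',j}$ with $j\le d$, where $j=d$ occurs once. So the composition factors of $\bar E$ are among the $L_{n',j}$, and $L_{n',d}$ occurs at most once. It does occur, since its highest weight is conjugate to that of $L_{n,d}$. By (R4), no factor is trivial.

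Let $E$ be the preimage of $\bar E$ in the extension given by Proposition \ref{standard}(i). Lemma \ref{split}, applied to $G_{n'}$, gives $\dim\bar E^u\equiv\dim L_{n',d}^u\pmod2$. This is odd by the case $t=0$.
\end{proof}

In type $C$ the element $u$ lies in $\GL_n<\SO_{2n}$, so Theorem \ref{thmD} carries over to types $B_n$ and $D_n$. On the natural module of $\Sp_{2n}$, a transvection has a fixed point space of dimension $2n-1$. Thus every non-orthogonal module in Korhonen's classification is detected by a single unipotent element.

\section{Applications and further work}\label{sec:final}

\subsection{Application to finite classical groups}

\noindent Let $q=2^f$. A form of plus type keeps its type over $\F_q$, and a form of minus type does so exactly when $f$ is odd. Theorems \ref{thmA} and \ref{thmB} therefore tell us which orthogonal group over $\F_q$ contains the image of $\SL_n(q)$ or $\Sp_{2n}(q)$, and hence of the subgroups $\Omega^\pm_{2n}(q)$. For the unitary groups there is a correction term.

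\begin{cor}
Let $2d<n$, and suppose that $L_{n,d}$ is orthogonal. The quadratic form over $\F_q$ preserved by $\SU_n(q)$ on $L_{n,d}$ has minus type if and only if $d$ is a power of two and
\[
f\cdot\Arf L_{n,d}+\binom n{2d}\equiv1\pmod2 .
\]
\end{cor}

\begin{proof}
Transposition on $\wedge^dW\otimes\wedge^dW^*$ intertwines the action of $g\in\SL_n$ with that of its inverse transpose. It induces an isometry of $L=L_{n,d}$ that fixes $L_0$ pointwise and exchanges $L_\mu$ with $L_{-\mu}$. The $\F_q$-form of $L$ for $\SU_n(q)$ is the twist of the split form by this isometry. So $L_0$ is unchanged, while each $L_\mu\oplus L_{-\mu}$ with $\mu\neq0$ becomes a sum of $\dim L_\mu$ anisotropic planes.

The nonzero dominant weights of $L$ are among the $\omega_j+\omega_{n-j}$ with $0<j\le d$. For $j<d$ the multiplicity is even, by the first argument in the proof of Theorem \ref{thmC}. So modulo $2$, the number of anisotropic planes is $\frac12\binom{2d}d\binom n{2d}$. Finally, $\frac12\binom{2d}d$ is odd exactly when $d$ is a power of two, and for other $d$ we have $\Arf L=0$ by Theorem \ref{thmA}.
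\end{proof}

By (R1), for $2d<n$ the zero weight space of $L_{n,d}$ is the module $D^{(n-d,d)}$ of the symmetric group. So Theorem \ref{thmA} also gives the types of the forms whose existence was decided in \cite{GowQuill}.

\subsection{Tensor products and restrictions}

\noindent The characters $\chi_\lambda$ are linearly independent over $\F_2$, and setting $x_n=1$ gives $y_n=0$. Theorem \ref{thmC} therefore has the following consequence.

\begin{cor}\label{parity}
Let $G=\Sp_{2n}$, and let $\lambda,\mu,\nu$ be dominant weights.
\begin{enumerate}[\normalfont (i)]
\item The multiplicity $[L(\lambda)\otimes L(\mu):L(\nu)]$ has the same parity as the corresponding multiplicity for $\GL_n$.
\item If $\lambda_n>0$, then every composition factor of $L(\lambda)\downarrow\Sp_{2n-2}$ has even multiplicity. If $\lambda_n=0$, then the only factor of odd multiplicity is the one with highest weight $(\lambda_1,\dots,\lambda_{n-1})$.
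\end{enumerate}
\end{cor}

Part (ii) extends to all highest weights the feature of (R3) on which the proof of Theorem \ref{thmA} rests.

\subsection{The principal block}\label{sec:open}

\noindent The quadratic form on a tensor product of two symplectic modules vanishes on pure tensors. Tensoring a maximal totally isotropic subspace of one factor with the other factor, we see that it has plus type. Frobenius twists do not change the type. So for $\Sp_{2n}$, Steinberg's tensor product theorem and our results reduce Problem \ref{mainproblem} to the restricted weights with $c(\lambda)=0$ that are not fundamental. Korhonen asked whether these modules are all orthogonal \cite[\S7.4]{Korhonen}. Our results suggest a sharper question.

\begin{prob}\label{openproblem}
Let $G=\Sp_{2n}$, and let $\lambda$ be a restricted weight that is neither zero nor fundamental. Is $L(\lambda)$ orthogonal of plus type?
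\end{prob}

We have not been able to decide this. By Lemma \ref{witt} and Corollary \ref{parity}(ii), an orthogonal $L(\lambda)$ keeps its type when the rank is lowered, as long as the restriction has no trivial composition factor. It is the trivial factors that we cannot control in the principal block. A positive answer to Problem \ref{openproblem}, together with Theorems \ref{thmA} and \ref{thmD}, would solve Problem \ref{mainproblem} for $\Sp_{2n}$. It would also show that for this group orthogonality is always decided by the fixed point spaces of unipotent elements.

\end{document}
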